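# The Chen–Debarre–Jiang conjecture and the degree of the eventual paracanonical map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Debarre and Jiang conjectured a structure theorem for varieties of general type and maximal Albanese dimension with $\chi(\omega_X)=0$, and proved it for threefolds. We disprove it in every dimension $n\ge4$. We also answer a question of Barja, Pardini and Stoppino: the eventual paracanonical map of an $n$-fold has degree at most $2^n$, which is optimal. Both results come from applying Meng's comparison between discriminants and Chen–Jiang decompositions to each irreducible monodromy representation separately.

## 1. Introduction

We work over $\mathbb C$. For a projective variety $V$, we write $\chi(V)$ for $\chi(\omega)$ of a smooth projective model. For an abelian variety $B$, we write $k(B)$ for its number of simple factors, counted with multiplicity.

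### 1.1. Varieties with $\chi=0$

A variety $X$ of maximal Albanese dimension has $\chi(X)\ge0$ [GL]. Kollár expected strict inequality when $X$ is of general type, but Ein and Lazarsfeld found a counterexample, a quotient of a product of three curves [EL]. The following description of all such varieties was proposed in 2011.

**Conjecture** (Chen–Debarre–Jiang [CDJ, §7]). *Let $X$ be smooth projective, of general type and maximal Albanese dimension, with $\chi(X)=0$. Then there are a composition $X'\to X$ of modifications and abelian étale covers, with $X'$ smooth projective, and a fibration $g\colon X'\to Y$ with $0<\dim Y<\dim X$, such that either $g$ is isotrivial or its general fibre $F$ has $\chi(F)=0$.*

The conjecture holds in dimension three [CDJ], and when $\operatorname{Alb}X$ has three simple factors [CJ].

Following Chen and Jiang, call $X$ as in the conjecture *primitive* if the general fibre of every fibration $X\to Y$ with $0<\dim Y<\dim X$ has $\chi>0$. Every variety as in the conjecture is primitive or fibred in primitive varieties [CJ]. Debarre, Jiang and Lahoz showed that primitive varieties satisfying a further minimality condition are, up to étale covers, birational to quotients of products [DJL].

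We show that the conjecture fails in all dimensions above three.

**Theorem A.** *For every $n\ge4$ there is a smooth projective $n$-fold $X$ of general type and maximal Albanese dimension, with $\chi(X)=0$, such that:*

1. *every subvariety $V$ with $0<\dim V<n$ through a very general point has $\chi(V)>0$;*
2. *there is no dominant generically finite map $Y_1\times Y_2\dashrightarrow X$ with $\dim Y_1,\dim Y_2>0$.*

*In particular the conjecture fails for $X$, even if arbitrary generically finite covers $X'\to X$ are allowed.*

Primitive varieties therefore need not come from products. They do satisfy a uniform bound.

**Theorem B.** *If $X$ is primitive and $k=k(\operatorname{Alb}X)$, then the Albanese map of $X$ has degree at most $2^{(k-1)(k-2)}$.*

For $k=3$ this gives the known optimal value $4$ [CJ].

### 1.2. The eventual paracanonical map

Now let $X$ have maximal Albanese dimension and $\chi(X)>0$. Let $X^{(d)}\to X$ be the pullback of the multiplication map $\mu_d$ of $A=\operatorname{Alb}X$. Take $d$ sufficiently large and divisible and $\alpha\in\operatorname{Pic}^0A$ general. Then the map given by $|K_{X^{(d)}}\otimes\alpha|$ is birationally the base change of a fixed generically finite map $\psi_X$, through which the Albanese map factors [BPS, Theorem 2.2]. The map $\psi_X$ is the *eventual paracanonical map*.

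Barja, Pardini and Stoppino proved $\deg\psi_X\le4$ for surfaces. They gave examples whose degrees are arbitrarily large powers of $2$, and asked whether the degree is bounded in each dimension [BPS, §5]. Jiang proved $\deg\psi_X\le8$ for threefolds [Ji]. To my knowledge, no bound was known in any dimension $n\ge4$.

**Theorem C.** *Let $X$ be a smooth projective $n$-fold of general type and maximal Albanese dimension, with $n\ge1$ and $\chi(X)>0$.*

1. *Let $A_0$ be the identity component of the stabilizer of the Albanese image. Then*
$$\deg\psi_X\le2^{k(A_0)}\le2^n.$$
*If $\deg\psi_X=2^n$, then $\psi_X$ is birationally the Albanese map, and $\operatorname{Alb}X$ is isogenous to a product of $n$ elliptic curves.*
2. *Let $h\colon X\dashrightarrow Y$ be dominant and generically finite, with $Y$ of maximal Albanese dimension and $\chi(Y)=\chi(X)$. Then $\deg h\le2^{n-1}$.*
3. *The group of automorphisms acting trivially on $H^*(X,\mathcal O_X)$ has order at most $2^{n-1}$. Hence so does the group acting trivially on $H^*(X,\mathbb Q)$.*

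*The bounds $2^n$ and $2^{n-1}$ are all attained for every $n\ge2$.*

The bound for automorphisms acting trivially on $H^*(X,\mathbb Q)$ was known for $n=2$ [CLZ] and for $n=3$ [JLZ]. The latter result does not require $\chi>0$.

### 1.3. Method

For a surjective morphism $f\colon X\to A$, Meng [Me, Theorems 1.11, 1.12 and Corollary 1.13] compares the quotient of $A$ defined by the discriminant with the quotients in the Chen–Jiang decomposition of $f_*\omega_X^{\otimes m}$. His key step is to restrict to a general fibre of the first quotient, where the direct image becomes a sum of torsion line bundles.

For $m=1$ this comparison loses information. The Ein–Lazarsfeld threefold has ample discriminant, yet $f_*\omega_X$ has no M-regular summand. We first split $f_*\omega_X$ according to the irreducible representations of the monodromy group, and give each piece its own discriminant. A piece is then M-regular exactly when its discriminant is ample. Theorem 2.2 states this in a form that also covers non-surjective $f$. It turns the problems above into questions about permutation groups.

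Theorem 2.2 is a coherent counterpart of the description of simple perverse sheaves of Euler characteristic zero [We, Sc]; see also [PPS]. The second half of its proof adapts the argument of [CDJ, Theorem 3.1].

## 2. Monodromy and the M-regular part

### 2.1. Generic vanishing

For a coherent sheaf $\mathcal F$ on an abelian variety $A$, put
$$V^i(\mathcal F)=\{\alpha\in\operatorname{Pic}^0A: H^i(\mathcal F\otimes\alpha)\neq0\}.$$
The sheaf is *GV* if $\operatorname{codim}V^i\ge i$ for all $i>0$, and *M-regular* if $\operatorname{codim}V^i>i$ for all $i>0$. Direct summands of GV sheaves are GV. A GV sheaf satisfies $\chi(\mathcal F)=h^0(\mathcal F\otimes\alpha)$ for general $\alpha$. We use two standard facts.

**(F1)** Let $g\colon Y\to A$ be a morphism from a smooth projective variety. The sheaves $R^jg_*\omega_Y$ are torsion-free on $g(Y)$ and vanish for $j>\dim Y-\dim g(Y)$ [Ko]. They are GV [Ha]. If $g$ is generically finite onto its image, every component of $V^i(g_*\omega_Y)$ is a torsion translate of an abelian subvariety [GL, Si].

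**(F2)** A nonzero M-regular sheaf $\mathcal M$ has $\chi(\mathcal M)>0$. For $d$ sufficiently divisible, $\mu_d^*\mathcal M\otimes\alpha$ is globally generated for every $\alpha\in\operatorname{Pic}^0A$ ([PP, Proposition 2.13], [De, §3]).

### 2.2. Ramification subgroups

Let $X$ be smooth projective, and let $f\colon X\to A$ be generically finite onto its image $Z$. Let $A_0$ be the identity component of the stabilizer of $Z$. Choose a dense open set $U\subset Z_{\rm reg}$ over which $f$ is finite étale. Let $\Omega$ be a fibre over $U$, and let $G\subset\operatorname{Sym}(\Omega)$ be the monodromy group, which is transitive.

For a prime divisor $D\subset Z_{\rm reg}$, define:

- $I_D\subset G$, the normal closure of the monodromy of a small loop (a *meridian*) around $D$;
- $T_D$, the identity component of the stabilizer of $D$ in $A_0$.

An irreducible representation $\rho$ of $G$ is *ramified along $D$* if $\rho(I_D)\ne1$. For such an irreducible representation, ramified or not, and for an abelian subvariety $B\subset A_0$, put
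$$T_\rho=\Big(A_0\cap\bigcap_{\rho(I_D)\neq1}T_D\Big)^0,\qquad N_B=\prod_{D:\,B\not\subset T_D}I_D .$$
The subgroups $N_B$ are normal, and $N_{B+B'}=N_BN_{B'}$. The invariants of a normal subgroup form a subrepresentation, so
$$B\subset T_\rho\iff\rho(N_B)=1\iff\rho^{N_B}\ne0.\tag{1}$$

**Lemma 2.1.** *For each abelian subvariety $B\subset A_0$ there is a dense open set $U_B\subset U$ such that, for every base point $z\in U_B$:*

- *the loops in $U\cap(z+B)$ give a normal subgroup $M_B\subset G$;*
- *those among them that are null-homotopic in $z+B$ give exactly $N_B$.*

*Proof.* Let $p\colon Z\to Z/B$ be the quotient. A prime divisor of $Z_{\rm reg}$ dominates $Z/B$ exactly when it is not $B$-invariant.

Choose a small smooth dense open set $S\subset Z/B$, and put $U_B=U\cap p^{-1}(S)$. By generic topological triviality [Ve], we may assume that $U_B\to S$ is a topological fibre bundle. By generic smoothness, we may also assume the following for every coset over $S$. Each divisorial component of $Z_{\rm reg}\setminus U$ that is not $B$-invariant meets the coset, generically transversally. These intersections have no common components, and they account for all divisors of the coset lying outside $U$.

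The image $\Pi$ of $\pi_1(U\cap(z+B))$ is normal in $\pi_1(U_B)$ by the homotopy sequence. Since $\pi_1(U_B)$ surjects onto $G$, the first assertion follows.

As $\pi_1(B)\to\pi_1(A)$ is injective, the loops in the second assertion give the subgroup $\Pi\cap\ker(\pi_1(U_B)\to\pi_1(A))$. This subgroup is also normal. It is generated by conjugates of meridians of the divisors in $(z+B)\setminus U$. By transversality, these are meridians of the boundary divisors that are not $B$-invariant, and each such divisor occurs. Its image in $G$ is therefore $N_B$. ∎

### 2.3. The criterion

Let $\tilde f\colon\tilde X\to Z\subset A$ be a smooth projective $G$-equivariant model of the Galois closure of $f$. Set
$$\mathcal S_\rho=(\rho\otimes\tilde f_*\omega_{\tilde X})^G .$$
This is a direct summand of $\tilde f_*\omega_{\tilde X}$, so it is GV and torsion-free on $Z$. Over $U$ it equals $\mathbb L_\rho\otimes\omega_U$, where $\mathbb L_\rho$ is the local system attached to $\rho$.

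Quotient singularities are rational. Hence, for a subgroup $H\subset G$, the sheaf $(\tilde f_*\omega_{\tilde X})^H$ is the direct image of the canonical sheaf of a smooth model of $\tilde X/H$. It follows that $\mathcal S_\rho$, like $T_\rho$, can be computed from any Galois cover through whose group $\rho$ factors.

Write the space of functions on $\Omega$ as $\mathbb C^\Omega=\bigoplus\rho^{\oplus m_\rho}$, and call $\rho$ a *constituent* if $m_\rho>0$. Taking $H$ to be a point stabilizer gives
$$f_*\omega_X=\bigoplus_\rho\mathcal S_\rho^{\oplus m_\rho}.\tag{2}$$
At a point $z\in U$, this is the isotypic decomposition of $\mathbb C^\Omega$ tensored with the line $\omega_U|_z$. Since $\chi(\mathcal S_\rho)\ge0$, we recover the fact that $\chi$ cannot decrease under generically finite covers of varieties of maximal Albanese dimension.

**Theorem 2.2.** *If $T_\rho\ne0$, then $H^0(\mathcal S_\rho\otimes\alpha)=0$ for general $\alpha$. If $T_\rho=0$, then $\mathcal S_\rho$ is M-regular. Consequently*
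$$\chi(X)=0\iff T_\rho\neq0\text{ for every constituent }\rho.$$

*Proof.* Suppose that $B=T_\rho\ne0$. Consider the finite normal Galois cover of $Z$ with group $G/\ker\rho$. By purity, its branch locus in $Z_{\rm reg}$ is the union of the divisors along which $\rho$ is ramified. All of these are $B$-invariant. So the cover is étale over a $B$-invariant dense open set $U'\subset Z_{\rm reg}$, and there $\mathcal S_\rho=\mathbb L_\rho\otimes\omega_{U'}$.

On a coset $z+B\subset U'$, the bundle $\omega_{U'}$ is trivial and $\mathbb L_\rho$ has finite abelian monodromy. Thus $\mathcal S_\rho|_{z+B}$ is a sum of torsion line bundles. If $\alpha|_B$ is not torsion, every section of $\mathcal S_\rho\otimes\alpha$ vanishes on $U'$, and is therefore zero. Semicontinuity gives the first assertion.

Now suppose that $\mathcal S_\rho$ is not M-regular. For some $i>0$, the locus $V^i(\mathcal S_\rho)$ has a component of codimension $i$. By (F1) this is also a component of $V^i(\tilde f_*\omega_{\tilde X})$. It therefore has the form $\alpha_0\otimes p^*\operatorname{Pic}^0(A/B)$, where $p\colon A\to A/B$ is the quotient by an abelian subvariety of dimension $i$ and $\alpha_0$ is torsion.

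The bundle $\alpha_0$ comes from a character $\lambda$ of $\pi_1(A)$ of finite order. After enlarging the Galois cover, $\lambda$ is a character of $G$, trivial on every $I_D$. We have $\mathcal S_\rho\otimes\alpha_0\cong\mathcal S_{\rho\otimes\lambda}$ and $T_{\rho\otimes\lambda}=T_\rho$. So we may assume that $\alpha_0$ is trivial.

Since $R^j\tilde f_*\omega_{\tilde X}=0$ for $j>0$, each $R^jp_*\mathcal S_\rho$ is a summand of $R^j(p\tilde f)_*\omega_{\tilde X}$, and hence is GV. For general $\beta\in\operatorname{Pic}^0(A/B)$, the Leray spectral sequence gives
$$0\neq H^i(\mathcal S_\rho\otimes p^*\beta)=H^0(R^ip_*\mathcal S_\rho\otimes\beta).$$
By (F1), $R^ip_*\mathcal S_\rho$ is then nonzero at the generic point of $p(Z)$, and the general fibre of $Z\to p(Z)$ has dimension at least $i$. That fibre is a whole coset of $B$, so $B\subset A_0$.

Let $F$ be a general fibre of $p\tilde f$. It is smooth of dimension $i$, possibly disconnected. Generic base change gives $(\rho\otimes H^i(F,\omega_F))^G\ne0$. By Serre duality, $H^i(F,\omega_F)$ is the permutation representation on the set of components of $F$, which is $G/M_B$. Since $M_B$ is normal, $\rho$ is trivial on $M_B$, and hence on $N_B$. By (1), $0\ne B\subset T_\rho$.

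The last assertion follows from (2) and (F2). ∎

**Lemma 2.3.** *Let $V\subset X$ be a positive-dimensional subvariety through a very general point. Let $B$ be the identity component of the stabilizer of $f(V)$. Then $\chi(V)=0$ if and only if $\dim(T_\rho\cap B)>0$ for every constituent $\rho$ of $\mathbb C^\Omega$.*

*Proof.* There are countably many abelian subvarieties $C\subset A$. We require the very general point $x$ to satisfy $f(x)\in U_C$ for all $C\subset A_0$, and $f(x)+C\not\subset Z$ for all other $C$. In particular $B\subset A_0$.

Apply the constructions of §2.2 to a resolution of $V$, using a small open set $U'\subset U\cap f(V)$ and a very general base point in it. The fibre $\Omega'$ is a subset of $\Omega$. It is an orbit of the image $G'\subset G$ of $\pi_1(U')$.

For $C\subset B$, let $N'_C\subset\operatorname{Sym}(\Omega')$ be the ramification subgroup attached to $V$. Lemma 2.1 describes both $N_C$ and $N'_C$ by null-homotopic loops in the same coset of $C$, and such loops can be moved into $U'$. Hence $N_C\subset G'$, and $N_C$ maps onto $N'_C$.

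The restriction map $\mathbb C^\Omega\to\mathbb C^{\Omega'}$ is surjective and $G'$-equivariant. Since $G$ is transitive, it is nonzero on every nonzero $G$-subrepresentation.

Suppose that $\chi(V)=0$, and let $\rho$ be a constituent of $\mathbb C^\Omega$. Then $\rho|_{G'}$ contains a constituent $\sigma$ of $\mathbb C^{\Omega'}$. By Theorem 2.2, $C=T_\sigma$ is a nonzero abelian subvariety of $B$. The group $N_C$ acts trivially on $\sigma$, so $C\subset T_\rho$ by (1).

Conversely, every constituent $\sigma$ of $\mathbb C^{\Omega'}$ occurs in $\rho|_{G'}$ for some constituent $\rho$. By (1), $(T_\rho\cap B)^0\subset T_\sigma$. If all these intersections have positive dimension, Theorem 2.2 gives $\chi(V)=0$. ∎

## 3. Proof of Theorem A

### 3.1. Construction

Put $m=n-1\ge3$. Let $E$ be an elliptic curve, and let $A=E^n$ with coordinates $(s,u_1,\dots,u_m)$. Choose a set $\Delta\subset E$ of $2m$ points whose pairwise differences are not torsion. Since $\operatorname{Pic}^0E$ is divisible, there is a rational function $\varphi$ on $E$ whose order is odd exactly at the points of $\Delta$.

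Define
$$\Sigma=\{\varepsilon\in\{\pm1\}^m:\varepsilon_1\varepsilon_2\varepsilon_3=1\},\qquad \Phi_\varepsilon=\prod_{i=1}^m\varphi(s+\varepsilon_iu_i).$$
Let $f\colon X\to A$ be a smooth projective model of the field
$$\mathbb C(A)\big(\sqrt{\Phi_\varepsilon}:\varepsilon\in\Sigma\big).$$

Let $\mathcal L$ be the set of the $2m$ homomorphisms $s\pm u_i\colon A\to E$. They have connected fibres, any two of them are linearly independent, and their common kernel is finite. In particular the functions $\varphi\circ\ell$, for $\ell\in\mathcal L$, are independent modulo squares. Each of them occurs in some $\Phi_\varepsilon$.

Modulo squares, $\Phi_\varepsilon\Phi_{\varepsilon'}\Phi_{\varepsilon''}=\Phi_{\varepsilon\varepsilon'\varepsilon''}$. So the group generated by the $\Phi_\varepsilon$ modulo squares consists of the $2^m$ elements
$$\Phi_\varepsilon\quad\text{and}\quad\Psi_\varepsilon=\prod_{i:\,\varepsilon_i=-1}\varphi(s+u_i)\varphi(s-u_i),\qquad\varepsilon\in\Sigma.$$
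By Kummer theory, $G\cong(\mathbb Z/2)^{n-1}$, and these elements correspond to its characters. The character of $\prod_{\ell\in J}\varphi\circ\ell$ is ramified exactly along the divisors $\ell^{-1}(\delta)$ with $\ell\in J$ and $\delta\in\Delta$. Its subvariety $T_\rho$ is therefore $(\bigcap_{\ell\in J}\ker\ell)^0$.

### 3.2. General type, Euler characteristic and subvarieties

The branch divisor $D=\sum_{\ell\in\mathcal L}\ell^*\Delta$ is ample. A prime divisor of $X$ lying over $D$ is either contracted by $f$ or dominates a component of $D$. In the second case it is ramified, because the cover is Galois. In both cases it lies in the zero divisor of the Jacobian of $f$, which is a canonical divisor. Since $f^*D$ is big, $X$ is of general type.

For the character of $\Phi_\varepsilon$, the subvariety $T_\rho$ is the elliptic curve
$$E_\varepsilon=\{(t,-\varepsilon_1t,\dots,-\varepsilon_mt):t\in E\}.$$
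The function $\Psi_\varepsilon$ omits at least one of $u_1,u_2,u_3$, because $\varepsilon_1\varepsilon_2\varepsilon_3=1$. So its character also has $T_\rho\ne0$. Theorem 2.2 gives $\chi(X)=0$.

The functions $1,\varepsilon_1,\dots,\varepsilon_m$ are distinct characters of the group $\Sigma$, so they are linearly independent. Hence the vectors $(1,-\varepsilon)$ span $\mathbb Q^n$, and the curves $E_\varepsilon$ generate $A$.

Let $V$ be as in part 1 of the theorem. The connected stabilizer $B$ of $f(V)$ is a proper abelian subvariety of $A$, so $E_\varepsilon\cap B$ is finite for some $\varepsilon$. Lemma 2.3 gives $\chi(V)>0$. This proves part 1.

### 3.3. No domination by a product

Suppose that $Y_1\times Y_2\dashrightarrow X$ is dominant and generically finite, with $Y_1,Y_2$ smooth projective of positive dimension. The induced map to $A$ is a surjective, generically finite morphism of the form
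$$a(y_1,y_2)=a_1(y_1)+a_2(y_2).$$
Every $\Phi_\varepsilon\circ a$ is a square.

**Claim.** *For every $\ell\in\mathcal L$, one of the maps $\ell a_1$, $\ell a_2$ is constant.*

Suppose that neither is constant. The critical locus of $\ell a$ is the product of the critical loci of $\ell a_1$ and $\ell a_2$, so it has codimension at least two. Hence every fibre of $\ell a$ is a nonempty reduced divisor.

For each $\delta\in\Delta$, choose a component $R_\delta$ of $(\ell a)^{-1}(\delta)$. It surjects onto both factors. Otherwise it would have the form $R_1\times Y_2$ or $Y_1\times R_2$, and then $\ell a_2$ or $\ell a_1$ would be constant.

The function $\varphi\circ\ell a$ has odd order along $R_\delta$. Choose $\varepsilon$ such that $\ell$ occurs in $\Phi_\varepsilon$. Since $\Phi_\varepsilon\circ a$ is a square, there is $\ell'\neq\ell$ in $\mathcal L$ such that $\varphi\circ\ell'a$ also has odd order along $R_\delta$. In particular $\ell'a$ is constant on $R_\delta$. There are $2m$ points $\delta$ and at most $2m-1$ choices of $\ell'$. So one $\ell'$ serves for two distinct points $\delta,\delta'$.

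Let $q=(\ell,\ell')\colon A\to E^2$, which is surjective, and put $C_i=qa_i(Y_i)$. Then
$$C_1+C_2=E^2.\tag{3}$$
The map $qa$ contracts $R_\delta$ and $R_{\delta'}$ to points $c$ and $c'$, with first coordinates $\delta$ and $\delta'$. Both divisors surject onto both factors, so
$$c-C_1=C_2=c'-C_1.$$

At a general point $(y_1,y_2)$ of $R_\delta$, the differential of $qa$ vanishes on a hyperplane, so it has rank at most one. As $y_1$ is a general point of $Y_1$, this gives $\dim C_1\le1$. Since $\ell a_1$ is nonconstant, $C_1$ is a curve.

This curve is invariant under translation by $c-c'$, which has infinite order. It is therefore a translate of an elliptic curve. Then $C_2=c-C_1$ is a translate of the same elliptic curve, contradicting (3). The claim follows.

Thus $\mathcal L=\mathcal L_1\sqcup\mathcal L_2$, where $\ell\in\mathcal L_i$ means that $\ell a$ depends only on $y_i$. The spans of $\mathcal L_1$ and $\mathcal L_2$ in $\mathbb Q^n$ meet only in $0$. Indeed, a nonzero common element would give a nonzero homomorphism $A\to E$ that is constant on the image of $a$.

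For $i\ne j$ we have
$$(s+u_i)+(s-u_i)=(s+u_j)+(s-u_j),$$
and any three of these four forms are linearly independent. So all four lie in the same part. It follows that, say, $\mathcal L=\mathcal L_1$. Then every $\ell a_2$ is constant, so $a_2$ is constant. This contradicts the generic finiteness of $a$ and proves part 2.

### 3.4. Failure of the conjecture

Let $X'\to X$ be surjective and generically finite, with $X'$ smooth projective. Let $g\colon X'\to Y$ be a fibration with $0<\dim Y<n$.

A very general fibre $F$ maps generically finitely onto a subvariety $V$ as in part 1. Hence $\chi(F)\ge\chi(V)>0$. The same holds for a general fibre, since $\chi$ is constant in smooth families.

If $g$ were isotrivial, even only birationally, it would become birational to a product after a generically finite base change (see [BBG]). Part 2 excludes this. ∎

## 4. Functions with small support and the proof of Theorem C

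We return to the notation of §2. The next lemma is a noncommutative version of a product trick used to study covers of abelian groups by cosets; compare [LS].

**Lemma 4.1.** *Let $\rho$ be a constituent of $\mathbb C^\Omega$. There is a nonzero function $v\in\mathbb C^\Omega$ such that*
$$|\operatorname{supp}v|\le2^{k(A_0)-k(T_\rho)}$$
*and $v$ lies in the sum of the isotypic components of those $\tau$ with $T_\tau\subset T_\rho$. If $T_\rho\ne A_0$, we can also arrange that $\sum_{x\in\Omega}v(x)=0$.*

*Proof.* Choose divisors $D_1,\dots,D_r$ along which $\rho$ is ramified, so that the groups $(A_0\cap T_{D_1}\cap\dots\cap T_{D_j})^0$ decrease strictly from $A_0$ to $T_\rho$. Each step loses a simple factor, so $r\le k(A_0)-k(T_\rho)$.

Let $e_i\in\mathbb C[G]$ be the average of the elements of $I_{D_i}$. It is a central idempotent. It acts as $0$ on the irreducible representations ramified along $D_i$, and as $1$ on the others. Thus $Q=\prod_i(1-e_i)$ is the identity on $\rho$. In particular $Q\mathbf 1_x\ne0$ for the indicator function $\mathbf 1_x$ of some $x\in\Omega$.

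The function $Q\mathbf 1_x$ is the average of the functions
$$(1-g_1)\cdots(1-g_r)\mathbf 1_x,\qquad g_i\in I_{D_i}.\tag{4}$$
Let $v$ be one of them that is nonzero. Its support has at most $2^r$ points, and its sum is zero if $r\ge1$.

Since $e_i$ is central and $e_i(1-g_i)=0$, every function (4) is killed by every $e_i$. It therefore involves only representations $\tau$ that are ramified along all the $D_i$. These satisfy $T_\tau\subset T_\rho$. ∎

We also need the following observation.

**Lemma 4.2.** *If $f$ is the Albanese map and $Z=A$, then $N_A$ is transitive on $\Omega$.*

*Proof.* The group $N_A$ contains every $I_D$. By purity, the intermediate cover with fibre $\Omega/N_A$ is a connected étale cover of $A$. The Albanese map factors through it, so it has degree one. ∎

Now assume $\chi(X)>0$. Let $W\subset\mathbb C^\Omega$ be the sum of the isotypic components with $T_\rho=0$, and let $\mathcal M$ be the corresponding summand in (2). By Theorem 2.2, $W\neq0$ and $\mathcal M$ is M-regular.

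By transitivity, evaluation at any point of $\Omega$ is a nonzero functional on $W$. Call two points *equivalent* if these functionals are proportional. The group $G$ permutes the equivalence classes transitively, so they all have the same size. The support of any element of $W$ is a union of classes.

### Proof of part 1

Let $f$ be the Albanese map. We first show that the classes are the general fibres of $\psi_X$.

Fix $d$ sufficiently large and divisible, and let $\alpha=\mu_d^*\beta$ with $\beta$ general. If $T_\rho\ne0$, Theorem 2.2 gives
$$H^0(\mu_d^*\mathcal S_\rho\otimes\alpha)=\bigoplus_{\gamma\in(\operatorname{Pic}^0A)[d]}H^0(\mathcal S_\rho\otimes\beta\otimes\gamma)=0.$$
Hence $H^0(K_{X^{(d)}}\otimes\alpha)=H^0(\mu_d^*\mathcal M\otimes\alpha)$.

A general nonempty fibre of $X^{(d)}\to A$ is a copy of $\Omega$. By (F2), the restrictions of these sections to that fibre form exactly the space $W$, up to a common one-dimensional factor. So $|K_{X^{(d)}}\otimes\alpha|$ identifies two points of the fibre exactly when they are equivalent. Since the Albanese map factors through $\psi_X$, the classes are the general fibres of $\psi_X$.

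Lemma 4.1 gives a nonzero $v\in W$ with at most $2^{k(A_0)}$ points in its support. This support contains a class. Therefore
$$\deg\psi_X\le2^{k(A_0)}\le2^{\dim A_0}\le2^n.$$

Suppose that $\deg\psi_X=2^n$. Then $k(A_0)=\dim A_0=n$. Since $Z$ generates $A$, we get $Z=A=A_0$, and $A$ is isogenous to a product of elliptic curves.

We show that every $I_D$ preserves every class. This is clear if $I_D$ acts trivially on $W$. Otherwise some $\rho\subset W$ is ramified along $D$, and we can take $D_1=D$ in the proof of Lemma 4.1. Write the resulting function as
$$v=(1-g_1)w,\qquad w=(1-g_2)\cdots(1-g_r)\mathbf 1_x.$$
The support of $v$ contains a class of $2^n$ points. So $r=n$, and the $2^n$ points in the expansion of (4) are distinct and form a single class $P$. The support of $w$ is half of $P$.

For every $g\in I_D$, the function $(1-g)w$ has the form (4), so it lies in $W$. If $gP\ne P$, its support would meet $P$ in exactly $\operatorname{supp}w$, which is impossible. Thus $I_D$ preserves $P$, and by normality it preserves every class.

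By Lemma 4.2 there is only one class. So $\psi_X$ is birationally the Albanese map. ∎

### Proof of part 2

We may assume that $Y$ is smooth and $h$ is a morphism. Let $f$ be the composition of $h$ with the Albanese map of $Y$.

The functions that are constant on the fibres of $h$ form a subrepresentation of $\mathbb C^\Omega$. In (2) it corresponds to the direct image of $\omega_Y$. Since $\chi(X)=\chi(Y)$, Theorem 2.2 and (F2) show that its complement has no constituent with $T_\rho=0$. Hence every element of $W$ is constant on the fibres of $h$.

If $A_0=0$, then $W=\mathbb C^\Omega$, so $\deg h=1$. Otherwise Lemma 4.1 gives a nonzero $v\in W$ with sum zero and with at most $2^n$ points in its support. That support must contain at least two fibres of $h$. So $2\deg h\le2^n$. ∎

### Proof of part 3

Let $\Gamma$ be the group of automorphisms acting trivially on $H^*(X,\mathcal O_X)$. It is finite, since $X$ is of general type. By Hodge symmetry it fixes all holomorphic one-forms, so it acts on $\operatorname{Alb}X$ by translations. Thus $X/\Gamma$ has maximal Albanese dimension.

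Quotient singularities are rational, so $\chi(X/\Gamma)=\chi(X)$. Part 2 now gives $|\Gamma|\le2^{n-1}$. ∎

### Sharpness

The following is a variant of the examples in [BPS, §5]. Take $E$ and $\varphi$ as in §3. Choose a rational function $\eta$ on $E$ whose square root defines a connected étale double cover. Let $C\to E$ be the $(\mathbb Z/2)^2$-cover given by $\sqrt\varphi$ and $\sqrt\eta$.

For $n\ge2$, let $X\to E^n$ be the finite normal cover given by the square roots of the functions
$$\varphi(x_i)\eta(x_{i+1}),\qquad i\in\mathbb Z/n.$$
The map $C^n\to X$ is étale, so $X$ is smooth and of general type. The characters $\lambda_S$ of $G=(\mathbb Z/2)^n$ are indexed by the subsets $S\subset\mathbb Z/n$. Only $\lambda=\lambda_{\mathbb Z/n}$ has $T_\lambda=0$. Hence $\chi(X)>0$ and $\dim W=1$.

If $S$ is nonempty and proper, choose $j\notin S$ with $j-1\in S$. The $j$-th Künneth factor of the $\lambda_S$-eigenspace in cohomology is the eigenspace of $H^*(C,\mathbb C)$ for the character of $\sqrt\eta$, which is zero. So only the trivial character and $\lambda$ occur in $H^*(X,\mathbb C)$, and $\lambda$ occurs only in degree $n$. In particular $q(X)=n$. Every nontrivial character is ramified, so $X\to E^n$ is the Albanese map.

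It follows that $\deg\psi_X=2^n$. Moreover $\ker\lambda$ has order $2^{n-1}$ and acts trivially on $H^*(X,\mathbb Q)$. This group and its quotient map attain the bounds in parts 3 and 2. ∎

## 5. Proof of Theorem B

Let $X$ be primitive, with Albanese map $f\colon X\to A$. By Theorem 2.2, every constituent $\rho$ has $0\neq T_\rho\subset A_0$.

**Step 1: $Z=A$ and $k\ge2$.** By Lemma 2.3, the components of a very general fibre of $X\to Z/A_0$ have $\chi=0$. Primitivity forces $Z/A_0$ to be a point, so $Z=A$. If $A$ were simple, every constituent would have $T_\rho=A$ and would be unramified. Then $X$ would be birational to an abelian variety, which is impossible.

**Step 2: simple complements.** Let $B\subset A$ be a maximal proper abelian subvariety. By primitivity and Lemma 2.3, some constituent $\rho$ has $T_\rho\cap B$ finite. Since $A/B$ is simple and $T_\rho\ne0$, the subvariety $T_\rho$ is simple and $T_\rho+B=A$.

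**Step 3: small orbits.** Let $C=T_\rho$ be simple, where $\rho$ is a constituent. Lemma 4.1 gives a nonzero function $v$ with sum zero and with at most $2^{k-1}$ points in its support. Every $\tau$ involved in $v$ satisfies $0\ne T_\tau\subset C$, so $T_\tau=C$. By (1), $v$ is constant on the orbits of $N_C$. Its support therefore contains at least two orbits. Since $N_C$ is normal, all its orbits have the same size, and this size is at most $2^{k-2}$.

By repeated use of Step 2, choose such simple subvarieties $C_1,\dots,C_{k-1}$ whose sum $B$ is a maximal proper abelian subvariety. The orbits of $N_B=N_{C_1}\cdots N_{C_{k-1}}$ have at most $2^{(k-1)(k-2)}$ points.

**Step 4: $N_B$ is transitive.** This step is the monodromy form of [CDJ]'s exclusion of complementary components of $V^0$. Suppose that $N_B$ is not transitive, and let $\sigma$ be a nontrivial constituent of $\mathbb C^{\Omega/N_B}$. Then $B\subset T_\sigma$. Lemma 4.2 gives $T_\sigma\ne A$, so $T_\sigma=B$.

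By Step 2, choose a constituent $\rho$ such that $C=T_\rho$ satisfies $B+C=A$ and $B\cap C$ is finite. The group $N_BN_C=N_A$ is transitive. Hence the map $\Omega\to\Omega/N_B\times\Omega/N_C$ is surjective, and $\sigma\otimes\rho$ embeds in $\mathbb C^\Omega$.

No divisor of $A$ is invariant under both $B$ and $C$. So if one of $\sigma,\rho$ is ramified along $D$, the other is not, and $I_D$ has no nonzero invariants in $\sigma\otimes\rho$. Every constituent $\tau$ of $\sigma\otimes\rho$ is therefore ramified wherever $\sigma$ or $\rho$ is. This gives $T_\tau\subset(B\cap C)^0=0$, contradicting $\chi(X)=0$.

Thus $N_B$ is transitive, and $\deg f=|\Omega|\le2^{(k-1)(k-2)}$. ∎

## References

- [BBG] F. Bogomolov, C. Böhning, H.-C. Graf von Bothmer, *Birationally isotrivial fiber spaces*, Eur. J. Math. 2 (2016).
- [BPS] M. Á. Barja, R. Pardini, L. Stoppino, *The eventual paracanonical map of a variety of maximal Albanese dimension*, Algebr. Geom. 6 (2019); arXiv:1606.03301.
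- [CDJ] J. A. Chen, O. Debarre, Z. Jiang, *Varieties with vanishing holomorphic Euler characteristic*, J. reine angew. Math. 691 (2014); arXiv:1105.3418.
- [CJ] J. A. Chen, Z. Jiang, *Positivity in varieties of maximal Albanese dimension*, J. reine angew. Math. 736 (2018); see also arXiv:1311.4316.
- [CLZ] J.-X. Cai, W. Liu, L. Zhang, *Automorphisms of surfaces of general type with $q\ge2$ acting trivially in cohomology*, Compos. Math. 149 (2013).
- [De] O. Debarre, *On coverings of simple abelian varieties*, Bull. Soc. Math. France 134 (2006).
- [DJL] O. Debarre, Z. Jiang, M. Lahoz, *Rational cohomology tori*, with an appendix by W. F. Sawin, Geom. Topol. 21 (2017).
- [EL] L. Ein, R. Lazarsfeld, *Singularities of theta divisors and the birational geometry of irregular varieties*, J. Amer. Math. Soc. 10 (1997).
- [GL] M. Green, R. Lazarsfeld, *Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville*, Invent. Math. 90 (1987); *Higher obstructions to deforming cohomology groups of line bundles*, J. Amer. Math. Soc. 4 (1991).
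- [Ha] C. Hacon, *A derived category approach to generic vanishing*, J. reine angew. Math. 575 (2004).
- [Ji] Z. Jiang, *Some results on the eventual paracanonical maps*, arXiv:1611.07141.
- [JLZ] Z. Jiang, W. Liu, H. Zhao, *On numerically trivial automorphisms of threefolds of general type*, arXiv:2103.15626.
- [Ko] J. Kollár, *Higher direct images of dualizing sheaves I*, Ann. of Math. 123 (1986).
- [LS] G. Lettl, Z.-W. Sun, *On covers of abelian groups by cosets*, Acta Arith. 131 (2008).
- [Me] F. Meng, *On surjective morphisms to abelian varieties and a generalization of the Iitaka conjecture*, arXiv preprint, June 2023.
- [PP] G. Pareschi, M. Popa, *Regularity on abelian varieties I*, J. Amer. Math. Soc. 16 (2003).
- [PPS] G. Pareschi, M. Popa, C. Schnell, *Hodge modules on complex tori and generic vanishing for compact Kähler manifolds*, Geom. Topol. 21 (2017).
- [Sc] C. Schnell, *Holonomic D-modules on abelian varieties*, Publ. Math. IHÉS 121 (2015).
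- [Si] C. Simpson, *Subspaces of moduli spaces of rank one local systems*, Ann. Sci. École Norm. Sup. 26 (1993).
- [Ve] J.-L. Verdier, *Stratifications de Whitney et théorème de Bertini–Sard*, Invent. Math. 36 (1976).
- [We] R. Weissauer, *Degenerate perverse sheaves on abelian varieties*, arXiv preprint, 2012.
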